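\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{numba}[thm]{}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bF}{\mathbb F}
\begin{document}
\begin{center}
{\Large\bf Characteristic subgroups shared by a finite\\[1.3mm]
$p$-group and a maximal subgroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $P$ be a finite $p$-group and $Q$ a subgroup of index~$p$. We show that $P$ and $Q$ have a non-trivial characteristic subgroup in common unless $P$ has nilpotency class at most~$3$ (at most~$2$, if $p=2$). This answers in general a question considered by Glauberman in 1971; the earlier answers need Sylow and $\mathrm{SL}_2$ hypotheses. As a consequence, the Sylow $p$-subgroups of a finite arc stabilizer in an arc-transitive graph have class at most~$3$ whenever $p^2$ does not divide the order of a point stabilizer in the local action. For subgroups of index~$p^2$, on the other hand, there is no bound on the class. The proof attaches commutator subgroups to the composition factors of the Chermak--Delgado lattice.
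\end{abstract}

\noindent
{\bf Classification:} Primary 20D15; secondary 05C25, 20B25, 20D30, 20D45

\section*{Introduction and statement of results}

Let $\phi$ be an isomorphism between two subgroups of index $p$ in a finite $p$-group~$P$, and suppose that $\phi$ maps no non-trivial subgroup onto itself. Extending work of Sims \cite{Sim}, Glauberman \cite{G1} showed that $P$ then has class at most~$3$, and at most~$2$ if $p=2$. In \cite{G2} he turned to the corresponding problem for characteristic subgroups:

\medskip\noindent
\emph{Suppose that $P$ is contained in a group $G$, and that a subgroup of index $p$ in $P$ is normal in $G$. When does $P$ have a non-trivial characteristic subgroup which is normal in $G$?}

\medskip\noindent
The difficulty is that many automorphisms now have to be considered together, each of which may well leave a non-trivial subgroup invariant. Glauberman treated special cases. Baumann \cite{Bau} and Niles \cite{Nil} studied the situation in which $P$ is a Sylow subgroup of~$G$, the subgroup $O_p(G)$ contains its centralizer, and $G/O_p(G)$ is essentially $\mathrm{SL}_2(p^n)$. They showed that the desired subgroup exists if $P$ has class at least~$4$. Glauberman and Niles \cite{GN} found that it can be chosen from a fixed pair of characteristic subgroups (see also \cite{G3}). These results allow index $p^n$, but they rely on the action of $\mathrm{SL}_2(p^n)$. To our knowledge, no bound on the class was known for general~$G$. We show that for index~$p$ the group $G$ plays no role at all.

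\medskip\noindent
{\bf Theorem A.} \emph{Let $P$ be a finite $p$-group and $Q$ a subgroup of index~$p$. Assume that $P$ has class at least~$4$, or that $p=2$ and $P$ has class at least~$3$. Then some non-trivial subgroup of $Q$ is characteristic in both $P$ and~$Q$. In particular, this characteristic subgroup of $P$ is normal in every group in which $Q$ is normal.}

\medskip\noindent
We prove a more precise statement, which also contains the theorem of Sims and Glauberman. Call a subgroup $N\leq Q$ \emph{stable} if $N$ is characteristic in $P$ and $\phi(N)=N$ for every injective homomorphism $\phi\colon Q\to P$. Stable subgroups are characteristic in~$Q$ as well. We say that $(P,Q)$ is a \emph{faithful pair} if $P$ is a finite $p$-group, $|P:Q|=p$, and the trivial subgroup is the only stable one.

\medskip\noindent
{\bf Theorem B.} \emph{For each faithful pair $(P,Q)$, the following holds:}
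\begin{itemize}
\item[(a)] \emph{$P$ has class at most $3$, and at most $2$ if $p=2$.}
\item[(b)] \emph{The groups $Z(P)$, $P'$ and $P/P'$ are elementary abelian. The exponent of $P$ divides $p^2$, and equals $p$ if $p\geq 5$.}
\item[(c)] \emph{We have $|Z(P)|\geq |P|^{1/3}$, and $P$ has an abelian subgroup of order at least $|P|^{2/3}$.}
\item[(d)] \emph{If $P$ is non-abelian, then $|P:Z(P)|=p^{2n}$ for some $n\geq 1$, and $P=I_1\cdots I_n$ for normal subgroups $I_j$ with $|I_j:Z(I_j)|=p^2$. The derived groups $I_j'$ have order $p$ and generate their direct product inside $Z(P)$.}
\end{itemize}

Sims's argument arose in the study of graphs, and so we give an application in that setting. If a group $G$ acts on a graph, then the \emph{local action} at a vertex $v$ is the permutation group which $G_v$ induces on the neighbours of~$v$.

\medskip\noindent
{\bf Theorem C.} \emph{Let $G$ be an arc-transitive group of automorphisms of a connected graph, with finite vertex stabilizers. Let $(u,v)$ be an arc and $L$ the local action at~$v$. If $p$ is a prime and $p^2$ does not divide $|L_u|$, then each non-trivial Sylow $p$-subgroup of $G_{uv}$ has the properties {\rm(a)--(d)} of Theorem~{\rm B}.}

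\medskip\noindent
In valency $d$, this applies to all primes $p>(d-1)/2$, whatever the local action. If $L$ is a dihedral group in its natural action, then $G_{uv}$ is a $2$-group of class at most~$2$. Degree $4$ was analysed by Djokovi\'c \cite{Djo}. In every even degree $\geq 4$, the order of $G_{uv}$ is unbounded (see \cite[Section~4]{PSV}).

The bounds in Theorem~B(a) are attained, and the two most obvious extensions of Theorem~A are false.

\medskip\noindent
{\bf Theorem D.} \emph{Let $p$ be a prime.}
\begin{itemize}
\item[(a)] \emph{There is a faithful pair $(P,Q)$ in which $P$ has class $3$ if $p$ is odd, and class $2$ if $p=2$.}
\item[(b)] \emph{There are $p$-groups $P$ of arbitrarily large class with a subgroup $Q$ of index $p^2$, such that no non-trivial subgroup is characteristic in both $P$ and $Q$.}
\item[(c)] \emph{There are $p$-groups $P$ of arbitrarily large class with two subgroups $Q_1,Q_2$ of index $p$, such that no non-trivial subgroup is characteristic in all of $P$, $Q_1$ and $Q_2$.}
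\end{itemize}

\noindent
{\bf Structure of the article.} Section~\ref{secprel} collects notation and known facts. In Section~\ref{secval}, we attach a commutator subgroup, its \emph{value}, to each step of the Chermak--Delgado lattice. Section~\ref{secclass} bounds the class of a group whose values are independent and satisfy one further condition. In Section~\ref{secpair}, we verify these conditions for faithful pairs and deduce Theorems~A and~B. Theorems~C and~D are proved in Sections~\ref{secgraph} and~\ref{secex}. Section~\ref{secopen} describes what remains open for larger index.

\section{Preliminaries and notation}\label{secprel}

We write $[x,y]:=x^{-1}y^{-1}xy$ and $[H,K,L]:=[[H,K],L]$. For normal subgroups $H,K,L$ of a group, we have $[HK,L]=[H,L][K,L]$, and the Three Subgroups Lemma gives
\begin{equation}\label{three}
[H,K,L]\leq [K,L,H]\,[L,H,K].
\end{equation}

\begin{numba}\label{abel}
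For a finite abelian $p$-group $X$, let $X^p$ and $\Omega(X)$ be the image and the kernel of $x\mapsto x^p$. If $|X:Y|=p$, then $|X^p:Y^p|\cdot|\Omega(X):\Omega(Y)|=p$. Hence $Y^p=X^p$ or $\Omega(Y)=\Omega(X)$.
\end{numba}

\begin{numba}\label{CD}
For a finite group $X$, let $m(X)$ be the maximum of $|H|\,|C_X(H)|$ over all subgroups $H\leq X$. The subgroups attaining it form the \emph{Chermak--Delgado lattice} $\cL(X)$. We use the following facts (see \cite{CD} and \cite[Section~1G]{Isa}).

If $H,K\in\cL(X)$, then $H\cap K$ and $HK=KH$ belong to $\cL(X)$; thus $\cL(X)$ is a modular lattice. The map $H\mapsto C_X(H)$ is an order-reversing involution of $\cL(X)$, whence
\[
C_X(H\cap K)=C_X(H)\,C_X(K).
\]
The least member $M(X)$ and the greatest member $D(X)$ are centralizers of each other, and $Z(X)\leq M(X)\leq D(X)$.
\end{numba}

\begin{numba}\label{sub}
If $A\leq X$, then $m(A)\leq m(X)$. In the case of equality, the definition shows that
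\[
\cL(A)=\{H\in\cL(X)\colon H\leq A \mbox{ and } C_X(H)\leq A\}.
\]
\end{numba}

\begin{numba}\label{JH}
Two intervals of the form $[H\wedge K,H]$ and $[K,H\vee K]$ in a lattice are called \emph{perspective}. By the Jordan--H\"older Theorem for finite modular lattices, the steps of two maximal chains with the same end points can be matched so that corresponding steps are joined by a sequence of perspectivities (see \cite[Chapter~III]{Bir}).
\end{numba}

By a \emph{construction} we mean a rule $F$ which assigns a subgroup $F(X)\leq X$ to each group $X$ in an isomorphism-closed class, such that $\phi(F(X))=F(Y)$ for each isomorphism $\phi\colon X\to Y$. Faithfulness will only be used through the next lemma.

\begin{la}\label{princ}
Let $(P,Q)$ be a faithful pair and $\cQ$ the set of subgroups of $P$ isomorphic to~$Q$. Let $F$ be a construction defined on $P$ and~$Q$. Assume that $F(A)\leq F(P)$ for all $A\in\cQ$, or that $F(A)\geq F(P)$ for all $A\in\cQ$. If equality holds for one $A\in\cQ$, then $F(P)=1$.
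\end{la}
\begin{proof}
The groups $F(A)$ all have the same order, so they all equal $F(P)$. If $\phi\colon Q\to P$ is injective, then $\phi(F(Q))=F(\phi(Q))=F(P)=F(Q)$. As $F(P)$ is characteristic in $P$, it is stable and hence trivial.
\end{proof}

\section{Values in the Chermak--Delgado lattice}\label{secval}

\begin{defn}
A finite $p$-group $X$ is \emph{tight} if $X\in\cL(X)$. Then $Z(X)$ is the least member of $\cL(X)$. We abbreviate $C(H):=C_X(H)$. A \emph{step} of $X$ is a pair $K<H$ in $\cL(X)$ with no member strictly in between. Its \emph{index} is $|H:K|$, and its \emph{value} is the subgroup
\[
[H,C(K)].
\]
A value is never trivial, since $C(K)\neq C(H)$.
\end{defn}

\begin{la}\label{values}
Let $X$ be tight.
\begin{itemize}
\item[\rm(a)] Perspective steps have the same index and the same value.
\item[\rm(b)] The value of a step of index $p$ has order $p$.
\end{itemize}
\end{la}
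\begin{proof}
(a) Let $H,K\in\cL(X)$. Then $|H:H\cap K|=|HK:K|$. For $h\in H$, $k\in K$, $a\in C(H)$ and $b\in C(K)$, we have $[h,ab]=[h,b]=[kh,b]$. Therefore
\[
[H,C(H\cap K)]=[H,C(H)C(K)]=[H,C(K)]=[HK,C(K)].
\]

(b) Let $|H:K|=p$, so that $|C(K):C(H)|=p$ as well. The group $H$ normalizes $K$ and hence $C(K)$. Being a $p$-group, it acts trivially on $C(K)/C(H)$. Thus $[H,C(K)]\leq C(H)$. Applying this to the step $C(H)<C(K)$, we also get $[H,C(K)]\leq K$. So the commutators $[h,b]$ with $h\in H$ and $b\in C(K)$ are centralized by both $H$ and $C(K)$. They therefore define a bilinear map on $H/K\times C(K)/C(H)$, whose image has order~$p$.
\end{proof}

\begin{numba}
By \ref{JH} and Lemma~\ref{values}(a), the list of indices and values along a maximal chain depends, up to order, only on the end points. For a value $c$ and $H\in\cL(X)$, let $\mu_c(H)$ be the number of steps with value $c$ in a maximal chain from $Z(X)$ to~$H$. We call $\mu_c(X)$ the \emph{multiplicity} of~$c$. For $H,K\in\cL(X)$, we have
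\begin{align}
\mu_c(HK)+\mu_c(H\cap K)&=\mu_c(H)+\mu_c(K),\label{modular}\\
\mu_c(C(H))&=\mu_c(X)-\mu_c(H).\label{dual}
\end{align}
Indeed, multiplication by $K$ takes a maximal chain from $H\cap K$ to $H$ to one from $K$ to $HK$, with perspective steps. This gives (\ref{modular}). For (\ref{dual}), note that the steps $K<H$ and $C(H)<C(K)$ have the same value.

We write $V(X)$ for the subgroup generated by all values.
\end{numba}

\begin{defn}\label{reduced}
A tight group $X$ is \emph{reduced} if each step has index~$p$, each value is central and has multiplicity~$2$, and $V(X)$ is the direct product of the distinct values.
\end{defn}

\begin{numba}\label{Ic}
Let $X$ be reduced and $c$ a value. By (\ref{modular}), there is a least $I_c=I_c(X)\in\cL(X)$ with $\mu_c(I_c)=2$, and
\begin{equation}\label{cut}
\mu_c(H\cap I_c)=\mu_c(H)\quad\mbox{for all $H\in\cL(X)$.}
\end{equation}
As $c$ is central, $\mu_c$ is invariant under conjugation, and so $I_c$ is normal in~$X$. By (\ref{dual}), we have $\mu_c(C(I_c))=0$. Hence $Z(I_c)=I_c\cap C(I_c)$ is a member of $\cL(X)$ with $\mu_c(Z(I_c))=0$. In particular, $I_c$ is not abelian.

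We call $c$ \emph{split} if $I_c$ has two distinct elementary abelian subgroups of index~$p$.
\end{numba}

The lattices in the next lemma are familiar examples of quasi-antichains (cf.\ \cite{BHW}, \cite{MT}).

\begin{la}\label{diamond}
Let $c$ be a split value of a reduced group $X$. Then $Z(I_c)$ is elementary abelian, $I_c/Z(I_c)$ is elementary abelian of order $p^2$, and $I_c'=c$. Each of the $p+1$ subgroups $B$ with $Z(I_c)<B<I_c$ is abelian, lies in $\cL(X)$, and satisfies $\mu_c(B)=1$.
\end{la}
\begin{proof}
Since $I_c$ is non-abelian, its centre is the intersection of the two given subgroups. This proves the first two assertions and shows that each $B$ is abelian. Now $C(B)$ contains $B\,C(I_c)$, which has order $p\,|C(I_c)|$. Thus $|B|\,|C(B)|\geq|I_c|\,|C(I_c)|$ and $B\in\cL(X)$. As $\mu_c$ increases by $2$ along $Z(I_c)<B<I_c$, both steps have value~$c$. Finally, $1\neq I_c'=[I_c,B]\leq[I_c,C(B)]=c$.
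\end{proof}

\section{A bound for the class}\label{secclass}

In this section, $P$ is a non-abelian reduced group all of whose values are split. Our aim is the following result.

\begin{prop}\label{structure}
The group $P$ has the properties {\rm(a)--(d)} of Theorem~{\rm B}.
\end{prop}

\noindent
{\bf A generating family of normal subgroups}

\medskip\noindent
The members of $\cL(P)$ which are normal in $P$ form a sublattice. Let $\cJ$ be the set of its join-irreducible elements. Thus $J\in\cJ$ if the normal members properly contained in $J$ have a greatest element, which we denote by~$J^-$. Every normal member is the product of $Z(P)$ and the $J\in\cJ$ which it contains.

\begin{la}\label{irr}
For each $J\in\cJ$, the pair $J^-<J$ is a step and $J^-$ is abelian. If $c$ is the value of this step, then one of the following holds:
\begin{itemize}
\item[\rm(i)] $J=I_c$, and $J^-$ is the only normal subgroup of $P$ strictly between $Z(I_c)$ and $I_c$;
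\item[\rm(ii)] $J$ is abelian, $J\leq I_c$ and $J^-\leq Z(I_c)$.
\end{itemize}
\end{la}
\begin{proof}
Choose $c$ with $\mu_c(J)>\mu_c(J^-)$. By (\ref{cut}), the normal member $J\cap I_c$ is not contained in $J^-$. Hence $J\leq I_c$.

If $\mu_c(J)=2$, then $J=I_c$. The $p$-group $P$ normalizes one of the $p+1$ subgroups $B$ of Lemma~\ref{diamond}, and any such $B$ must equal $J^-$.

If $\mu_c(J)=1$, then $\mu_c(JZ(I_c))=1$ by (\ref{modular}). So $JZ(I_c)$ is one of the subgroups~$B$. Thus $J$ is abelian, and $J\cap Z(I_c)$ is a normal member of index $p$ in $J$, which must equal $J^-$.

In both cases $|J:J^-|=p$, and the step has value $c$.
\end{proof}

We call $J$ \emph{large} in case (i) and \emph{small} in case (ii). Large members are non-abelian. Hence each $J^-$ is a product of $Z(P)$ and small members of~$\cJ$.

\begin{la}\label{triple}
Let $J_1,J_2,J_3\in\cJ$, and assume that no large member occurs twice among them. Then $[J_1,J_2,J_3]=1$.
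\end{la}
\begin{proof}
Put
\[
T_1:=[J_2,J_3,J_1],\qquad T_2:=[J_3,J_1,J_2],\qquad T_3:=[J_1,J_2,J_3].
\]
We prove that all $T_i$ are trivial, by induction on $|J_1|+|J_2|+|J_3|$. Let $c_i$ be the value of the step $J_i^-<J_i$.

If $J\leq J_1^-$ is small, then the inductive hypothesis applies to $J,J_2,J_3$, so $[J_2,J_3]$ centralizes~$J$. Hence $[J_2,J_3]\leq C(J_1^-)$, and
\[
T_1\leq[C(J_1^-),J_1]=c_1.
\]
In the same way, $T_2\leq c_2$ and $T_3\leq c_3$. By (\ref{three}), each $T_i$ lies in the product of the other two. Since the distinct values generate their direct product, it follows that $T_i=1$ whenever $c_i$ differs from both of the other two values. This settles the case of three distinct values.

If $c_1=c_2=c_3=c$, then all $J_i$ lie in $I_c$, which has class~$2$.

In the remaining case we may assume that $c_1=c_2=c\neq c_3$. Then $T_3=1$. The groups $J_1$ and $J_2$ are not both large, as they would both equal $I_c$; say $J_1$ is small. Since $P$ acts trivially on $J_1/J_1^-$, we have $[J_3,J_1]\leq J_1^-\leq Z(I_c)$. As $J_2\leq I_c$, this gives $T_2=1$. Finally, $T_1\leq T_2T_3=1$.
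\end{proof}

\noindent
{\bf The prime 2}

\medskip\noindent
The product of all $I_c$ is a member of $\cL(P)$ on which every $\mu_c$ takes the value~$2$. Therefore
\begin{equation}\label{prod}
P=\prod\nolimits_c I_c.
\end{equation}

\begin{la}\label{two}
If $p=2$, then $\cJ$ has no large members.
\end{la}
\begin{proof}
For a value $c$, let $B_1,B_2$ be distinct elementary abelian subgroups of index $2$ in $I_c$. An element of $I_c\setminus(B_1\cup B_2)$ has the form $b_1b_2$ with $b_i\in B_i\setminus Z(I_c)$, and its square $[b_1,b_2]$ generates~$c$. Thus all squares of elements of $I_c$ lie in $c$, and $I_c$ has no third elementary abelian subgroup of index~$2$.

Suppose that $I_c$ is a large member of $\cJ$. By Lemma~\ref{irr}(i), the groups $B_1$ and $B_2$ are not both normal in $P$, so $P$ interchanges them. By (\ref{prod}), there are a value $c'$ and $g\in I_{c'}$ with $B_1^g=B_2$. Here $c'\neq c$, because $B_1$ is normal in $I_c$. Take $b\in B_1\setminus Z(I_c)$. Then $[b,g]=b\,b^g$ lies in $I_c\setminus(B_1\cup B_2)$, so its square generates~$c$. But $[b,g]\in I_{c'}$, so its square lies in $c'$. This is a contradiction.
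\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{structure}]
(a) The group $P'$ is the product of the subgroups $[J_1,J_2]$ with $J_1,J_2\in\cJ$. Each of these centralizes every small member. This follows from Lemma~\ref{triple} unless $J_1=J_2=I_c$, and in that case $[J_1,J_2]=c$ is central. If $p=2$, then $P'\leq Z(P)$ by Lemma~\ref{two}. In general, $P'$ centralizes $J^-$ for each $J\in\cJ$, whence
\[
[P',J]\leq[C(J^-),J]\leq V(P)\leq Z(P).
\]
So $P$ has class at most~$3$.

(b) Since $Z(P)\leq Z(I_c)$, the centre is elementary abelian. By (\ref{prod}), the group $P$ is generated by elements of order $p$, so $P/P'$ is elementary abelian. If $p=2$, then $P'\leq Z(P)$ is elementary abelian as well.

Let $p$ be odd. Each $I_c$ has class $2$ and is generated by elements of order $p$, so it has exponent~$p$. The group $P'$ is abelian by~(a), and it is generated by the subgroups $[I_c,I_{c'}]\leq I_c$. Hence it is elementary abelian.

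Thus the exponent of $P$ always divides $p^2$. If $p\geq5$, then $P$ has class less than $p$ and is therefore regular. A regular $p$-group generated by elements of order $p$ has exponent $p$ (see \cite[III.10.2 and III.10.5]{Hup}).

(d) Let $n$ be the number of distinct values. A maximal chain in $\cL(P)$ has $2n$ steps of index $p$, so $|P:Z(P)|=p^{2n}$. The rest follows from (\ref{prod}) and Lemma~\ref{diamond}.

(c) We have $|Z(P)|\geq|V(P)|=p^n$, so $|P|\leq|Z(P)|^3$. Let $B$ be maximal among the abelian members of $\cL(P)$. If $C(B)>B$, there is a step $B<H$ with $H\leq C(B)$. Then $H$ is abelian, because $|H:B|=p$, contrary to the choice of~$B$. Hence $C(B)=B$, and $|B|^2=|P|\,|Z(P)|\geq|P|^{4/3}$.
\end{proof}

\section{The structure of faithful pairs}\label{secpair}

Let $(P,Q)$ be a faithful pair with $P$ non-abelian. We show that $P$ is reduced and that its values are split. Throughout, $A$ denotes an arbitrary member of the set $\cQ$ of Lemma~\ref{princ}.

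\medskip\noindent
{\bf Passing from $P$ to a maximal subgroup}

\begin{la}\label{centre}
We have $Z(P)<Z(A)$, and $C_P(z)=A$ for each $z\in Z(A)\setminus Z(P)$.
\end{la}
\begin{proof}
If $Z(P)\not\leq A$, then $P=AZ(P)$ and $A'=P'$. Lemma~\ref{princ} then gives $P'=1$, which is false. So $Z(P)\leq Z(A)$ for all $A\in\cQ$. Equality would give $Z(P)=1$, by the same lemma. The last assertion holds because $A$ is maximal in~$P$.
\end{proof}

The counting in the next proof is a version of Baumann's argument \cite{Bau}, with the Chermak--Delgado lattice in place of the Thompson subgroup.

\begin{prop}\label{tight}
The groups $P$ and $A$ are tight. The group $Z(A)$ is elementary abelian, $|Z(A):Z(P)|=p$, and
\begin{equation}\label{interval}
\cL(A)=\{H\in\cL(P)\colon Z(A)\leq H\leq A\}.
\end{equation}
Moreover, $C_A(H)=C_P(H)$ for all $H\in\cL(A)$.
\end{prop}
\begin{proof}
Write $M:=M(P)$ and $D:=D(P)$. Suppose that $D$ lies in some member of~$\cQ$. Then $m(Q)=m(P)$. By \ref{sub}, we have $D(A)\leq D$ for all $A\in\cQ$, with equality for the given member. Lemma~\ref{princ} yields $D=1$, which is absurd. Hence $D\not\leq A$, and Lemma~\ref{centre} shows that $Z(A)\cap M=Z(P)$.

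Put $g:=|Z(A):Z(P)|\geq p$, and consider the subgroups
\[
H:=(M\cap A)Z(A)\quad\mbox{and}\quad K:=(D\cap A)Z(A)
\]
of $A$. They centralize each other, and $|H|=g\,|M\cap A|$.

Suppose that $M\not\leq A$. Then $Z(A)\cap D=Z(P)$ by Lemma~\ref{centre}, and so
\[
|H|\,|K|=\frac{g|M|}{p}\cdot\frac{g|D|}{p}\geq m(P).
\]
Thus $H\in\cL(P)$ and $M\leq H\leq A$, a contradiction. Hence $M\leq A$, and
\[
m(P)\geq m(A)\geq|H|\,|K|\geq g|M|\cdot\frac{|D|}{p}=\frac{g}{p}\,m(P).
\]
It follows that $g=p$, that $m(A)=m(P)$, and that $H=MZ(A)$ belongs to $\cL(A)$. By \ref{sub}, every member of $\cL(A)$ contains both $M$ and $Z(A)$. So $M(A)=MZ(A)$.

Since $P=DA$ and $D$ centralizes $M$, we have
\[
[M(A),A]=[M,A]=[M,P].
\]
Lemma~\ref{princ}, applied to $X\mapsto[M(X),X]$, shows that $M=Z(P)$. Hence $M(A)=Z(A)$, and both $P$ and $A$ are tight. Now (\ref{interval}) and the assertion on centralizers follow from \ref{sub}.

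Finally, \ref{abel} gives $Z(P)^p=Z(A)^p$ or $\Omega(Z(P))=\Omega(Z(A))$. By Lemma~\ref{princ}, the subgroup for which equality holds is trivial. As $\Omega(Z(P))\neq1$, we conclude that $Z(A)^p=1$.
\end{proof}

\begin{numba}\label{list}
By Proposition~\ref{tight}, each step of $A$ is a step of $P$, with the same value. A maximal chain of $\cL(A)$ becomes one of $\cL(P)$ when we add the two steps $Z(P)<Z(A)$ and $A<P$. Both have index $p$ and value
\[
c_A:=[P,Z(A)].
\]
This subgroup is normal in $P$ and has order $p$ by Lemma~\ref{values}(b), so it is central. Thus the list of values of $P$ is that of $A$ together with two copies of~$c_A$.
\end{numba}

\noindent
{\bf Independence of the values}

\begin{prop}\label{red}
The groups $P$ and $A$ are reduced, and $c_A\cap V(A)=1$.
\end{prop}
\begin{proof}
We have $V(P)=V(A)\,c_A\neq1$. By Lemma~\ref{princ}, $V(A)\neq V(P)$. Thus $c_A\cap V(A)=1$. In particular, $c_A$ is not a value of $A$. We now apply Lemma~\ref{princ} to three constructions defined on tight groups.

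Let $F_1(X)$ be generated by the values of the steps of index greater than~$p$. By \ref{list}, $F_1(A)=F_1(P)$, so $F_1(P)=1$. As values are non-trivial, all steps have index $p$, and all values have order~$p$.

Let $F_2(X)$ be generated by the values which are not contained in $Z(X)$. Suppose that a value $c$ of $A$ lies in $Z(A)$ but not in $Z(P)$. Then $Z(A)=Z(P)\,c$. Since $V(A)$ is characteristic in $A$ and hence normal in~$P$, we get
\[
c_A=[P,c]\leq V(A),
\]
which is false. So a value of $A$ is central in $A$ if and only if it is central in~$P$. Hence $F_2(A)=F_2(P)$, and $F_2(P)=1$. Thus all values lie in $Z(P)$, and $V(P)=V(A)\times c_A$.

Call a value $c$ of a tight group $X$ \emph{redundant} if its multiplicity is not $2$, or if $c$ lies in the subgroup generated by the values different from~$c$. Let $F_3(X)$ be generated by the redundant values. By \ref{list} and the decomposition $V(P)=V(A)\times c_A$, the value $c_A$ is not redundant, and a value of $A$ is redundant in $A$ if and only if it is redundant in~$P$. So $F_3(A)=F_3(P)$, and there are no redundant values.
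\end{proof}

\noindent
{\bf Splitting of the values}

\begin{prop}\label{split}
Every value of $P$ is split.
\end{prop}
\begin{proof}
We first treat $c:=c_A$. Let $E(X)$ be generated by the elementary abelian members of $\cL(X)$. Then $E(A)\leq E(P)$, and $E(P)\geq Z(P)\neq1$. By Lemma~\ref{princ}, $E(A)\neq E(P)$.

If $H\in\cL(P)$ is elementary abelian and $H\leq A$, then $HZ(A)$ is an elementary abelian member of $\cL(A)$, so $H\leq E(A)$. Hence there is an elementary abelian $H\in\cL(P)$ with $H\not\leq A$. Since $HA=P$ and $\mu_c(A)=1$, formula (\ref{modular}) gives
\[
\mu_c(H)=\mu_c(H\cap A)+1.
\]
By (\ref{cut}), it follows that $H\cap I_c\not\leq A$. Replacing $H$ by $H\cap I_c$, we may assume that $H\leq I_c$. Formula (\ref{cut}) also gives $\mu_c(Z(A)\cap I_c)=1$, so $Z(A)\leq I_c$.

As $H$ is abelian and not contained in $A$, Lemma~\ref{centre} shows that $H\cap Z(A)=Z(P)$. Therefore $\mu_c(HZ(A))=\mu_c(H)+1\geq2$, and so $I_c=HZ(A)$. Now $H$ and $(H\cap A)Z(A)$ are distinct elementary abelian subgroups of index $p$ in $I_c$. Thus $c_A$ is split.

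Next, let $c$ be a value of $A$. On $\cL(A)$, the functions $\mu_c$ for $A$ and for $P$ agree, because $c\neq c_A$. Hence $I_c(P)\leq A$ and
\[
I_c(A)=I_c(P)\,Z(A).
\]
As $Z(A)$ is elementary abelian and $|Z(A):Z(P)|=p$, the group $I_c(A)$ is either $I_c(P)$ or the direct product of $I_c(P)$ and a group of order~$p$. An abelian maximal subgroup of a non-abelian group contains the centre. So $c$ is split in $A$ if and only if it is split in~$P$.

For reduced $X$, let $F_4(X)$ be generated by the values which are not split. We have shown that $F_4(A)=F_4(P)$. By Lemma~\ref{princ}, $F_4(P)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~B]
If $P$ is non-abelian, combine Propositions~\ref{red}, \ref{split} and~\ref{structure}. If $P$ is abelian, then $Q^p=P^p$ or $\Omega(Q)=\Omega(P)$ by \ref{abel}. Since $\Omega(P)\neq1$, Lemma~\ref{princ} shows that $P^p=1$, and all assertions hold.
\end{proof}

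\begin{proof}[\bf Proof of Theorem~A]
By Theorem~B(a), the pair $(P,Q)$ is not faithful. So there is a non-trivial stable subgroup, and it is characteristic in both $P$ and~$Q$.
\end{proof}

\begin{rem}
The proof used Lemma~\ref{princ} only for a fixed finite list of constructions. As in \cite{GN}, the subgroup in Theorem~A can therefore be chosen from a list which does not depend on~$Q$. It is one of
\[
P',\quad Z(P),\quad D(P),\quad [M(P),P],\quad Z(P)^p,\quad \Omega(Z(P)),\quad V(P),\quad E(P)
\]
and $F_1(P),\ldots,F_4(P)$, as far as these are defined.
\end{rem}

\section{Arc-transitive graphs}\label{secgraph}

\begin{proof}[\bf Proof of Theorem~C]
Let $K$ be the kernel of the action of $G_v$ on the neighbours of $v$, and let $G_e$ be the stabilizer of the edge $e=\{u,v\}$. Let $S\neq1$ be a Sylow $p$-subgroup of $G_{uv}$. Then $T:=S\cap K$ is a Sylow $p$-subgroup of~$K$. Since $G_{uv}/K\cong L_u$, we have $|S:T|\leq p$.

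The Frattini argument gives
\[
G_v=K\,N_{G_v}(T)\quad\mbox{and}\quad G_e=G_{uv}\,N_{G_e}(S).
\]
So $N_{G_v}(T)$ is transitive on the neighbours of $v$, and $N_{G_e}(S)$ contains an element which reverses~$e$. As the graph is connected, the group $H$ generated by these two normalizers is vertex-transitive.

A subgroup which is characteristic in both $S$ and $T$ is normalized by $H$ and fixes~$v$. It therefore fixes all vertices and is trivial. Hence $S\neq T$, and $(S,T)$ is a faithful pair. Now apply Theorem~B.
\end{proof}

If $L$ is dihedral, then $|L_u|=2$. For odd $p$, the proof gives $S=T$ and hence $S=1$. So $G_{uv}$ is a $2$-group, of class at most $2$ by Theorem~C, as stated in the introduction.

\section{Examples}\label{secex}

\begin{proof}[\bf Proof of Theorem~D]
(a) For $p=2$, take the dihedral group of order $8$ and a Klein four-subgroup. Let $p$ be odd. The following example is of the type studied in \cite{G1}. Let $Q=\langle x_0,\ldots,x_4\rangle$ be the group of order $p^5$ and exponent $p$ in which $[x_0,x_4]=x_2$ and all other pairs of generators commute. Let $\sigma$ be the automorphism with
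\[
x_0\mapsto x_0x_1,\qquad x_1\mapsto x_1x_3,
\]
which fixes the other generators. Then $\sigma^k(x_0)=x_0x_1^kx_3^{k(k-1)/2}$, so $\sigma$ has order~$p$. Let $P:=Q\rtimes\langle x_5\rangle$, where $x_5$ has order $p$ and acts as~$\sigma$. Then $[x_0,x_5,x_5]=x_3$, and $P$ has class~$3$.

The rule $x_i\mapsto x_{i+1}$ defines an injective homomorphism $\phi\colon Q\to P$. Write a non-trivial element of $Q$ as $x_0^{a_0}\cdots x_j^{a_j}$ with $p\nmid a_j$. Then $\phi^{5-j}$ takes it out of~$Q$. Hence $(P,Q)$ is faithful.

(b) and (c). Let $n\geq1$ and $Y:=(\bF_p\cup\{\infty,\infty'\})^n$. The group $W:=\bF_p^n$ acts faithfully on $Y$ by translation in each coordinate, where translations fix $\infty$ and~$\infty'$. Let $U$ be the group of all functions $Y\to\bF_p$, and put $P:=U\rtimes W$. Since $W$ has a regular orbit on $Y$, the module $U$ contains the group algebra $\bF_pW$. Hence $P$ has class at least $n(p-1)+1$.

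Let $W_0\leq W$ consist of the vectors with first coordinate $0$. Let $U_0\leq U$ consist of the functions which vanish at the $W$-fixed point $y_0:=(\infty',\ldots,\infty')$. Put
\[
Q_1:=U\rtimes W_0,\qquad Q_2:=U_0\rtimes W,\qquad Q:=U_0\rtimes W_0.
\]
These subgroups have indices $p$, $p$ and $p^2$.

Let $\rho$ permute the coordinates of $Y$ cyclically. Let $\tau$ and $s$ act on the first coordinate as the transpositions $(\infty\;\infty')$ and $(0\;\infty)$, respectively. The permutations $\rho$ and $\tau$ normalize $W$, so they induce automorphisms of~$P$. The permutation $s$ centralizes $W_0$ and fixes $y_0$, so it induces automorphisms of $Q_1$ and of~$Q$. The group $\langle W,\rho,\tau,s\rangle$ is transitive on~$Y$.

Suppose that $N$ is characteristic in $P$ and $Q$, or in $P$, $Q_1$ and $Q_2$. Then $N\cap U$ is contained in $U_0$ and invariant under this transitive group. Hence $N\cap U=1$. As $N$ and $U$ are normal in $P$, it follows that $N\leq C_P(U)=U$. So $N=1$.
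\end{proof}

\section{Open Problems}\label{secopen}

Theorem~D rules out a bound on the class for subgroups of larger index. Its examples are metabelian and have exponent dividing $p^2$, however. We have not been able to answer the following question.

\medskip\noindent
\emph{Question} 1. Let $Q$ be a subgroup of a finite $p$-group $P$, such that no non-trivial subgroup is characteristic in both. Are the derived length and the exponent of $P$ bounded in terms of $|P:Q|$?

\medskip\noindent
Our proof does not extend to this situation, because the chain of equalities in Proposition~\ref{tight} depends on the index being~$p$. For the same reason, Theorem~C leaves the following open.

\medskip\noindent
\emph{Question} 2. Is the exponent of a vertex stabilizer in a finite connected arc-transitive graph bounded in terms of the valency, for every local action?

\end{document}
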